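\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cal}[1]{\mathcal{#1}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fe}{\mathfrak e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title{$\ell$-independence beyond the unipotent fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

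\begin{abstract}
We prove a form of $\ell$-independence, including at $\ell=p$, for pro-algebraic fundamental groups of curves. For a curve with split semistable reduction over a local field of either characteristic, we consider the group classifying semistable local systems, which need be neither unipotent nor semisimple. We show that this group, with its Frobenius semisimplified Weil--Deligne action, is independent of $\ell$. This gives a companion correspondence over local fields, up to Frobenius semisimplification, which respects tensor products and the Weil--Deligne representations at all closed points. Over finite fields we extend Drinfeld's theorem on the pro-semisimple completion, in the case of curves, to include the unipotent radical and the unipotent local monodromy. The main step is an explicit presentation of the fundamental groupoid of an open curve.
\end{abstract}

\maketitle

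\section{Introduction}

An algebraic variety has one cohomology theory for each prime $\ell$, and one expects that over a finite or local field they all give the same Weil--Deligne representation. Chiarellotto and Lazda \cite{CL18} asked for the same statement for the unipotent fundamental group. For semistable curves in mixed characteristic, and for semistable projective varieties in equal characteristic, they compared the truncations of its enveloping algebra as Frobenius semisimplified representations, leaving aside the group structure. Betts and Litt \cite{BL19} then proved that over $p$-adic fields Frobenius acts semisimply on this group.

The unipotent fundamental group only sees iterated extensions of the trivial local system. At the other extreme lie the semisimple local systems. Over finite fields these have companions, by work of L.~Lafforgue \cite{Laf02} and Abe \cite{Abe18}. Drinfeld \cite{Dri18}, building on work of Chin \cite{Chi04}, showed that the group classifying them is independent of $\ell$. Over a local field the two extremes cannot be kept apart. Already for a degenerating family of abelian varieties over a curve, the cohomology of the fibres can restrict to a non-split extension of non-constant local systems on a component of the special fibre.

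In this article we treat both at once. To a pointed semistable curve $(X,b)$ over a local field, and a pair $\lambda=(\ell,\iota)$ consisting of a prime and an isomorphism $\iota:\overline\Q_\ell\cong\C$, we attach in \S\ref{form} a pro-algebraic group $\pi_1^\lambda(X,b)$ over $\C$ with a Weil--Deligne action. For $\ell\neq p$ its unipotent quotient is the group studied in \cite{CL18}. Moreover \emph{every} lisse $\ell$-adic sheaf on a smooth curve over a local field gives a representation of such a group, after passing to a finite \'etale cover.

\begin{theorem}\label{main}
Let $(X,b)$ be a smooth pointed curve with split semistable reduction over a local field of mixed or equal characteristic. Then the pro-algebraic group $\pi_1^\lambda(X,b)$, with its Frobenius semisimplified Weil--Deligne action, is independent of $\lambda$ up to isomorphism. This includes the case $\ell=p$.
\end{theorem}

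We also obtain the following results.
\begin{enumerate}
\item A companion correspondence for semistable local systems on $X$, up to Frobenius semisimplification. It is a tensor equivalence and preserves the Weil--Deligne representation, with its monodromy operator, at every closed point (Corollary \ref{comp}).
\item The strongest form of $\ell$-independence considered in \cite{CL18} for the unipotent fundamental group of $X$, namely as a group and without semisimplification (Corollary \ref{unip}).
\item The analogue of Theorem \ref{main} for smooth curves over finite fields, with no condition on the ramification (Theorem \ref{finite}).
\end{enumerate}

The last of these is not far from the results of Drinfeld combined with Pridham's weight decompositions \cite{Pri09}. It does not suffice for Theorem \ref{main}. In order to glue the components of the special fibre we need isomorphisms which respect Frobenius and local monodromy at all of the boundary points simultaneously, and the local monodromy has components both in the reductive quotient and in the unipotent radical. In \S\ref{pres} we use a splitting of Deligne to separate these components. We then show that those in the radical, together with the parabolic cohomology, generate it subject to a single symplectic relation. For the relative completion of the modular group, the corresponding picture of cuspidal and Eisenstein generators is due to Hain \cite{Hai16}. In \S\ref{ff} we show that each ingredient of our presentation is independent of $\lambda$, and in \S\ref{lf} we glue.

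These results fall short of the main conjectures in the subject. They concern curves, and they prove neither the semisimplicity of Frobenius nor the $\ell$-independence of the cohomology of general varieties over $p$-adic fields. We explain the obstacles in Remark \ref{limits}.

\subsection*{Notations and conventions}

We let $k$ be a finite field with $q$ elements and characteristic $p$, and $F$ a local field with residue field $k$ and uniformiser $\varpi$. Frobenius means geometric $q$-power Frobenius. Curves are geometrically connected. Given $\lambda=(\ell,\iota)$, we use $\iota$ to regard $\overline\Q_\ell$-linear objects as $\C$-linear, and weights are $\iota$-weights. For $\ell\ne p$ we fix a generator of $\Z_\ell(1)$. Pro-nilpotent Lie algebras are inverse limits of finite dimensional ones, and all constructions with them are continuous or completed.

\section{Preliminaries on local systems over finite fields}\label{recap}

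In this section we collect the known results that we will use. Let $Y/k$ be a smooth proper curve, $S$ a non-empty finite set of closed points, and $U=Y\setminus S$. A \emph{geometric local system} on $U$ is a lisse $\overline\Q_\ell$-sheaf on $U_{\bar k}$ if $\ell\neq p$, and an overconvergent isocrystal with coefficients in $\overline\Q_p$ if $\ell=p$. Frobenius pullback $\mathrm{Fr}^*$ is an autoequivalence of this category. A \emph{Weil local system} is a geometric one $E$ with an isomorphism $\mathrm{Fr}^*E\cong E$. It is \emph{constant} if it is pulled back from $k$. A geometric local system is \emph{arithmetic} if each of its irreducible constituents is a subquotient of a Weil local system. Uniform accounts of the two cases can be found in \cite{DAd20,Ked22}.

\subsection*{(A) Weights}
Every irreducible Weil local system is a constant twist of one whose determinant has finite order, and the latter is pure of weight $0$. Every Weil local system is a direct sum of constant twists of ones with integer weights. Those with integer weights have a functorial weight filtration $W_\bullet$ for which $\gr^W$ is an exact tensor functor. Pure objects are geometrically semisimple. See \cite[1.3.4, 3.4.1]{Del80} and \cite{Laf02}, and for $\ell=p$ see \cite{Abe18,AC18}.

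\subsection*{(B) Local monodromy}
Let $x\in S$ be rational, with local parameter $t_x$. If $E$ has unipotent monodromy at $x$, then it has a fibre $E_x$ with a nilpotent monodromy operator $N_x$. For $\ell\neq p$ this is the fibre at the tangential base point given by $t_x$. For $\ell=p$ it is the space of horizontal sections over $\cal R[\log t_x]$, where $\cal R$ is the Robba ring, and $N_x=d/d\log t_x$. We have $N_x=0$ if and only if $E$ extends across $x$, and then $E_x$ is the usual fibre.

If $E$ is a Weil local system then $E_x$ has a Frobenius $\Phi_x$, with $\Phi_xN_x\Phi_x^{-1}=q^{-1}N_x$. If $E$ is pure of weight $w$, then the weights of $E_x$ lie in $w+\Z$, and $N_x^j$ maps the part of weight $w+j$ isomorphically onto the part of weight $w-j$. With no hypothesis at $x$, the same holds on the unipotent part of the local monodromy. This is the weight monodromy theorem \cite[1.8.4]{Del80}, \cite[Theorem 10.8]{Cre98}.

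\subsection*{(C) Cohomology}
Let $E$ be arithmetic. Write $H^i(E)$ and $H^i_c(E)$ for its geometric cohomology on $U$, and $H^1_!(E)$ for the image of $H^1_c(E)\to H^1(E)$. These spaces are finite dimensional, $H^1(E)=\mathrm{Ext}^1(\one,E)$ and $H^2(E)=0$. The cup product $H^1_c(E)\times H^1(E^\vee)\to H^2_c(\one)$ is perfect, and induces a perfect pairing between $H^1_!(E)$ and $H^1_!(E^\vee)$.

If the points of $S$ are rational and $E$ has unipotent monodromy along $S$, there is an exact sequence
\begin{equation}\label{res}
0\to H^1_!(E)\to H^1(E)\to\bigoplus_{x\in S}(E_x/N_xE_x)(-1)\to H^2_c(E)\to0.
\end{equation}
The middle map sends an extension of $\one$ by $E$ to $(N_x\tilde1)_x$, where $\tilde 1$ is any lift of $1$. The space $H^2_c(E)(1)$ is the largest geometrically trivial quotient of $E$, and the last map is the sum of the projections.

Finally, let $E$ be a Weil local system, pure of weight $0$. Then $H^1_!(E)$ has weight $1$, the kernel of $H^1_c(E)\to H^1_!(E)$ has weights $\leq0$, and $H^2_c(E)$ has weight $2$. By the trace formula, the $L$-function of $E$ on $U$ therefore determines the characteristic polynomials of Frobenius on $H^1_!(E)$ and $H^1_c(E)$. See \cite{Del80}, and for $\ell=p$ see \cite{CLS99,Cre98,Ked06}.

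\subsection*{(D) Companions}
Consider the Tannakian category of semisimple Weil local systems whose irreducible summands have determinants of finite order. By \cite[Theorems 1.4.1 and 7.5.1]{Dri18}, for any $\lambda$ and $\lambda'$ there is a $\C$-linear tensor equivalence $c$ between these categories. It is the identity on constant objects, and it preserves the characteristic polynomials of Frobenius at the closed points of $U$. Moreover $E$ and $c(E)$ have the same Euler factors at the points of $S$. See \cite[Th\'eor\`eme 9.8]{Del73}, and for $\ell=p$ see \cite{Abe18} and \cite[\S7]{CL18}.

By (B), the Euler factor at a rational point $x\in S$ determines the eigenvalues of Frobenius on the unipotent part of the local monodromy. Indeed, each inverse root $\alpha$ of weight $-j$ contributes $\alpha,q\alpha,\ldots,q^j\alpha$. Hence $E$ is unipotent at $x$ if and only if $c(E)$ is, and in that case $\Phi_x$ has the same characteristic polynomial on both.

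\begin{lemma}\label{embed}
Every arithmetic local system $E$ embeds in a Weil local system with integer weights. If $E$ has unipotent monodromy along $S$, then the Weil local system may be chosen to have unipotent monodromy along $S$.
\end{lemma}

\begin{proof}
The orbits of the constituents of $E$ under $\mathrm{Fr}^*$ form a finite set $\Sigma$. Let $n$ be the length of $E$, and consider the geometric local systems with constituents in $\Sigma$ and socle filtration of length at most $n$. Since the groups $\mathrm{Ext}^1$ are finite dimensional, these form the category of modules over a finite dimensional algebra. Let $I$ be the injective hull of $\bigoplus_{V\in\Sigma}V$ in this category. Then $\mathrm{Fr}^*I\cong I$, and $E$ embeds in a power of $I$. By (A) we may twist the summands of $I$ to make their weights integers. Unipotent monodromy is preserved by $\mathrm{Fr}^*$ and by extensions.
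\end{proof}

\section{Pro-algebraic fundamental groups and Weil--Deligne actions}\label{form}

We first keep the notation of \S\ref{recap}, and assume that the points of $S$ are rational. Let $\cal L(U)$ be the category of arithmetic local systems, and $\cal C(U)$ that of Weil local systems with integer weights, in both cases with unipotent monodromy along $S$. For $x,y\in S$, let $\pi(x,y)$ and $\cal G(x,y)$ be the schemes of tensor isomorphisms from the fibre at $x$ to the fibre at $y$ on these two categories. They form groupoids $\pi=\pi^\lambda(U)$ and $\cal G$ with object set $S$, and $N_x\in\Lie\pi(x,x)$.

By Lemma \ref{embed}, $\pi\to\cal G$ is a closed immersion. The group $\cal G(x,x)$ is the Zariski closure of the group generated by $\pi(x,x)$ and $\Phi_x$, so $\pi(x,x)$ is normal in it. It follows that $\pi$ consists of the elements of $\cal G$ which act as the identity on constant objects. Write $\Phi_x^s$ for the semisimple part of $\Phi_x$. Since $\Phi_x$ and $\Phi_y$ agree on constant objects, the formulae
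\[ \varphi(g)=\Phi_y\,g\,\Phi_x^{-1},\qquad \varphi_s(g)=\Phi_y^s\,g\,(\Phi_x^s)^{-1}\qquad(g\in\pi(x,y)) \]
define automorphisms of $\pi$. The first is the action of Frobenius, and the second is its semisimplification. Both multiply each $N_x$ by $q^{-1}$.

The semisimple part of Frobenius at a closed point $y\in U$ has the form $g(\Phi^s_x)^{\deg y}$ with $g\in\pi(x,x)$. It therefore defines a conjugacy class $\Phi_y^s$ in $\pi(x,x)\rtimes_{\varphi_s}\Z$.

Now let $X=\overline X\setminus D$ be a smooth curve over $F$, and let $b\in X(F)$. We say that $(X,b)$ has \emph{split semistable reduction} if $\overline X$ has a proper semistable model such that:
\begin{itemize}
\item the components $Y_v$ of the special fibre are smooth and geometrically connected, and the nodes are rational;
\item $D\cup\{b\}$ extends to a disjoint union of sections through the smooth locus.
\end{itemize}
This always holds after a finite extension of $F$. Fix such a model. Let $S_v\subset Y_v$ consist of the nodes and the reductions of $D\cup\{b\}$, and put $U_v=Y_v\setminus S_v$. We also write $b$ for the reduction of $b$. Each node has two branches $x\in S_v$ and $x'\in S_w$, and we choose parameters there with $t_xt_{x'}=\varpi^{m_x}$.

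\begin{definition}\label{glue}
Let $\cal L(X)$ be the category whose objects consist of:
\begin{itemize}
\item objects $E_v\in\cal L(U_v)$ for all $v$, with $N_b=0$;
\item at each node, mutually inverse isomorphisms $\gamma_x:E_{v,x}\to E_{w,x'}$ and $\gamma_{x'}$, such that $\gamma_xN_x=-N_{x'}\gamma_x$.
\end{itemize}
We let $\pi_1^\lambda(X,b)$ be the Tannaka group of $\cal L(X)$ with respect to the fibre at $b$.
\end{definition}

Thus $\pi_1^\lambda(X,b)$ is the group at $b$ of the pro-algebraic groupoid generated by the $\pi^\lambda(U_v)$ and the $\gamma_x$, subject to these relations. We extend $\varphi$ and $\varphi_s$ to it by letting them fix each $\gamma_x$. For $z\in\C$ we define an automorphism $\tau_z$ which is the identity on each $\pi^\lambda(U_v)$ and satisfies
\[ \tau_z(\gamma_x)=\gamma_x\exp(zm_xN_x). \]
Conjugation by either $\varphi$ or $\varphi_s$ sends $\tau_z$ to $\tau_{z/q}$.

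\begin{definition}
The \emph{Weil--Deligne action} on $\pi_1^\lambda(X,b)$ is the action of $\C\rtimes\Z$ given by $(\tau,\varphi)$. Its \emph{Frobenius semisimplification} is the action given by $(\tau,\varphi_s)$.
\end{definition}

Let us recall the meaning of these definitions when $\ell\neq p$. The quotient of $\pi_1^{\text{\'et}}(X_{F^{\mathrm{sep}}},b)$ classifying covers which are tame along the model is the fundamental group of a graph of groups \cite{Sai97,Sti05}. Its vertex groups are the tame fundamental groups of the $U_{v,\bar k}$, with $b$ filled in. A lift of Frobenius fixing a system of roots of $\varpi$ acts by $\varphi$, and inertia acts by the Dehn twists $\tau_z$ through the $\ell$-adic tame character (see also \cite{AMO95,BD19}). So the objects of $\cal L(X)$ which admit a lattice are lisse sheaves on $X_{F^{\mathrm{sep}}}$, with their usual Galois action. In Definition \ref{glue} we do not ask that the $\gamma_x$ preserve lattices.

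Conversely, take any lisse sheaf on a smooth curve over $F$. Pass to a finite \'etale cover on which a lattice is trivial modulo $\ell^2$, and extend $F$ so that this cover has split semistable reduction. The monodromy is now pro-$\ell$, hence tame along the model. The restrictions to the $U_v$ are invariant under Frobenius. Their local monodromy is therefore quasi-unipotent, and so unipotent because it is trivial modulo $\ell^2$. Thus the sheaf defines an object of $\cal L(X)$ for this cover.

For $\ell=p$, Definition \ref{glue} follows the description of log isocrystals by gluing along annuli, as in \cite{CI10}. The map $\gamma_x$ corresponds to the identity $\log t_x+\log t_{x'}=m_x\log\varpi$, and $\tau_z$ changes the branch of $\log\varpi$. We take this description as our definition.

\section{A presentation of the fundamental groupoid}\label{pres}

In this section we fix $\lambda$ and a curve $U=Y\setminus S$ over $k$, with $S$ a non-empty set of rational points. Our aim is to describe $\pi$ together with the elements $N_x$. We start from the following lemma of Deligne (see \cite{Sch01}), whose short proof we recall.

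\begin{lemma}\label{split}
Let $V$ be a finite dimensional vector space with an increasing filtration $W_\bullet$. Let $N$ and $T$ be endomorphisms preserving $W_\bullet$, with $T$ semisimple with integer eigenvalues and $[T,N]=-2N$. Suppose that on each $\gr^W_wV$ the operators $N$ and $H=T-w$ belong to an $\mathfrak{sl}_2$-triple $(N,H,N^+)$. Then there is a unique $T$-equivariant splitting $V\cong\gr^WV$ with the following property: if $N_j$ denotes the component of $N$ of degree $-j$, then $[N^+,N_j]=0$ for all $j>0$. This splitting is functorial, compatible with tensor products, and unchanged when $N$ is multiplied by a non-zero scalar.
\end{lemma}

\begin{proof}
Choose any $T$-equivariant splitting. Changing it amounts to conjugating $N$ by $\exp(a)$, where $a$ has negative degree and commutes with $T$. Suppose that $a$ has degree $-j$, so that it has $H$-weight $j$. Conjugation then leaves $N_i$ unchanged for $i<j$, and adds $[a,N_0]$ to $N_j$, which has $H$-weight $j-2$. For $j\geq1$, the map $\ad N_0$ sends the space of weight $j$ isomorphically onto a complement of $\ker(\ad N^+)$ in the space of weight $j-2$. So exactly one $a$ achieves $[N^+,N_j]=0$, and existence and uniqueness follow by induction on $j$.

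Uniqueness gives compatibility with sums, tensor products, isomorphisms and scaling. For a morphism $f:V\to V'$, apply this to the automorphism $(v,v')\mapsto(v,v'+f(v))$ of $V\oplus V'$.
\end{proof}

Let $\overline{\cal C}\subset\cal C(U)$ be the subcategory of direct sums of pure objects, which contains all the constant objects. Let $\overline{\cal G}$ be the corresponding quotient of $\cal G$, and let $G\subset\overline{\cal G}$ be the image of $\pi$. By (A), the kernel of $\pi\to G$ is pro-unipotent, and the representations of $G$ are the semisimple objects of $\cal L(U)$. We write $\fu$ for the Lie algebra of this kernel. We also let $\cal S\subset\overline{\cal C}$ be the category of objects as in (D) with unipotent monodromy along $S$. Every representation of $G$ is a direct summand of one coming from $\cal S$.

For $E\in\cal C(U)$ and $x\in S$, let $T$ be the grading of $E_x$ by the weights of $\Phi_x$. By (B), Lemma \ref{split} applies, and gives an isomorphism of tensor functors
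\[ E_x\cong(\gr^WE)_x. \]
It commutes with $\Phi_x$, since $\Phi_x$ preserves $W_\bullet$ and $T$ and rescales $N_x$. These isomorphisms define a section of groupoids $\overline{\cal G}\to\cal G$ which preserves every $\Phi_x$. Hence we obtain a decomposition
\begin{equation}\label{levi}
\pi=G\ltimes\exp\fu,\qquad\fu=\prod_{j\geq1}\fu_j,
\end{equation}
stable under $\varphi$ and $\varphi_s$, in which $\fu_j$ is a pro-object of $\overline{\cal C}$ of pure weight $-j$. Correspondingly
\[ N_x=N_{x,0}+n_x,\qquad n_x=\sum_{j\geq1}N_{x,j}\in\fu_x. \]
The triple $(N_{x,0},H_x,N_x^+)$ is functorial, compatible with tensor products and zero on constant objects, so it lies in $\Lie G(x,x)$. The element $N_{x,j}$ is killed by $N_x^+$ and has $H_x$-weight $j-2$.

Let $\fe_x$ be the pro-representation of $G$ freely generated by a vector $e_x$, in its fibre at $x$, which is killed by $N_x^+$. In other words,
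\[ \Hom_G(\fe_x,V)=\ker(N_x^+\mid V_x)\cong V_x/N_xV_x \]
for every representation $V$ of $G$. The invariants $\fe_x^G$ form a line, spanned by the projection $\bar e_x$ of $e_x$. Sending $e_x$ to $n_x$ defines a $G$-equivariant map $\fe_x\to\fu$. We write $\mathbb L$ for the free pro-nilpotent Lie algebra.

\begin{theorem}\label{presentation}
\begin{enumerate}
\item For every representation $V$ of $G$ we have $\Hom_G(\fu_1,V)=H^1_!(V)$. If $V\in\cal S$ this is compatible with Frobenius.
\item There is a $G$-invariant element $\omega\in\bigwedge^2\fu_1$, with $\varphi(\omega)=q^{-1}\omega$, such that the above maps induce an isomorphism
\[ \mathbb L\Big(\fu_1\oplus\bigoplus_{x\in S}\fe_x\Big)\Big/\Big(\sum_{x\in S}\bar e_x-\omega\Big)\overset{\sim}{\longrightarrow}\fu. \]
\item As an alternating form on $\fu_1^\vee$, the element $\omega$ is non-degenerate.
\end{enumerate}
\end{theorem}

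\begin{proof}
(1) The category $\cal L(U)$ is closed under extensions, so $H^1(\pi,E)=H^1(E)$ for all its objects. This functor is right exact by (C), and hence $H^2(\pi,-)=0$. Since $G$ is reductive we have $H^i(\pi,V)=(H^i(\fu)\otimes V)^G$ for representations $V$ of $G$. Therefore
\begin{equation}\label{free}
\Hom_G(\fu^\ab,V)=H^1(V),\qquad H^2(\fu)=0.
\end{equation}
If $V\in\cal S$, then $\Hom_G(\fu_1,V)$ is the part of $H^1(V)$ of weight $1$. The third term of \eqref{res} has weights $\geq2$ by (B), so this part is $H^1_!(V)$. The general case follows by taking direct summands.

(2) Let $\mathfrak v=\fu_1\oplus\bigoplus_x\fe_x$. Consider the extension of $\one$ by $V$ given by $\alpha:\fu^\ab\to V$. If $\tilde1$ is the $G$-invariant lift of $1$ in the underlying split extension, then $N_x\tilde1=\alpha(n_x)$. So applying $\Hom_G(-,V)$ to $\mathfrak v\to\fu^\ab$ gives a map
\[ H^1(V)\to H^1_!(V)\oplus\bigoplus_{x\in S}V_x/N_xV_x, \]
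whose first component is a retraction and whose second is the map in \eqref{res}. This map is bijective if $V$ is irreducible and non-trivial. If $V=\one$ it is injective, and its image is defined by the vanishing of the sum of the components indexed by $S$. It follows that
\begin{equation}\label{abel}
\mathfrak v\big/\C{\textstyle\sum_x}\bar e_x\overset{\sim}{\longrightarrow}\fu^\ab.
\end{equation}

Let $r\in[\fu,\fu]$ be the image of $\sum_x\bar e_x$, that is, the sum of the $G$-invariant parts of the $n_x$. We have $\varphi(r)=q^{-1}r$. Invariant vectors have $H_x$-weight $0$, so only the $N_{x,2}$ contribute to $r$. Thus $r$ lies in $\fu_2\cap[\fu,\fu]=[\fu_1,\fu_1]$. Since $H^2(\fu)=0$ the Lie algebra $\fu$ is free, and the bracket $\bigwedge^2\fu_1\to\fu_2$ is injective. Let $\omega$ be the preimage of $r$. The homomorphism in the statement is now well defined, and by \eqref{abel} it is an isomorphism on abelianisations. Its target is free, so it is an isomorphism.

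(3) Let $V$ be a representation of $G$, and take $\alpha\in H^1_!(V)$ and $\beta\in H^1_!(V^\vee)$. By (1) we may view them as maps out of $\fu_1$. Let $\omega(\alpha,\beta)\in\C$ be the image of $\omega$ under $\alpha\otimes\beta$ followed by evaluation. We claim that
\[ \omega(\alpha,\beta)=0\quad\Longrightarrow\quad\alpha\cup\beta=0. \]

To see this, let $\fu_1$ act on $E=\one\oplus V\oplus\one$ by mapping the first summand to $V$ via $\alpha$, and $V$ to the last summand via $\beta$. Let the $\fe_x$ act by zero. If $\omega(\alpha,\beta)=0$ then the relation in (2) is satisfied, so $E$ becomes an object of $\cal L(U)$. It is an extension of $\one$ by an object $E'$, where
\[ 0\to\one\to E'\to V\to0 \]
has class $\beta$. The class $[E]\in H^1(E')$ maps to $\alpha\in H^1(V)$. Each $n_x$ acts on $E$ by zero, so $N_x$ kills the first summand, and by \eqref{res} the class $[E]$ lifts to $H^1_c(E')$. Hence $\alpha$ has a lift to $H^1_c(V)$ which is killed by the connecting map $H^1_c(V)\to H^2_c(\one)$. Up to sign this map is the cup product with $\beta$, which proves the claim.

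The radical of $\omega$ is a subrepresentation of $\fu_1^\vee$. If it were non-zero, there would be some $V$ and some $\alpha\neq0$ with $\omega(\alpha,\beta)=0$ for all $\beta$. By the claim, this contradicts Poincar\'e duality on $H^1_!$.
\end{proof}

As a first consequence, semisimplicity of Frobenius on $\pi$ reduces to the usual conjecture for pure objects.

\begin{corollary}\label{ss}
Suppose that for all $V\in\cal S$, Frobenius acts semisimply on $H^1_!(V)$ and on $V_x$ for all $x\in S$. Then $\varphi=\varphi_s$.
\end{corollary}

\begin{proof}
The two automorphisms agree on $G$, which acts faithfully on $\cal S$. They agree on $\fu_1$, which embeds in a product of objects $V\otimes H^1_!(V)^\vee$. They also agree on each $n_x$. By Theorem \ref{presentation}, these generate $\pi$.
\end{proof}

\section{Fundamental groups over finite fields}\label{ff}

We keep the curve $U=Y\setminus S$ of \S\ref{pres}, and use a prime to denote objects attached to a second pair $\lambda'$. The heart of Theorem \ref{main} is the following.

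\begin{theorem}\label{groupoid}
There is an isomorphism of groupoids $\theta:\pi^\lambda(U)\to\pi^{\lambda'}(U)$, equal to the identity on $S$, such that:
\begin{enumerate}
\item $\theta\circ\varphi_s=\varphi_s'\circ\theta$;
\item $\theta(N_x)=N_x'$ for all $x\in S$;
\item for each closed point $y\in U$, the classes $\theta(\Phi_y^s)$ and $\Phi_y'^s$ have the same characteristic polynomial in every representation of $\pi^{\lambda'}(U)\rtimes_{\varphi'_s}\Z$.
\end{enumerate}
\end{theorem}

We first treat the reductive quotient. For this we have to refine Drinfeld's equivalence at the boundary. By (D), it restricts to a tensor equivalence $c:\cal S\to\cal S'$.

\begin{proposition}\label{reductive}
For each $x\in S$ there is an isomorphism $V_x\cong c(V)_x$ of tensor functors on $\cal S$ which is the identity on constant objects, and which carries $(\Phi_x^s,N_x)$ to $(\Phi_x'^s,N_x')$.
\end{proposition}

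\begin{proof}
Any two fibre functors on $\cal S$ over $\C$ are isomorphic. We may choose the isomorphism to be the identity on constant objects, because the Tannaka group of $\cal S$ surjects onto that of its constant objects. Both pairs are then defined on the same fibre functor, and we must show that they are conjugate under $G(x,x)$.

Let $A$ be a quotient of finite type of the Tannaka group of $\cal S$, and let $B\subset A$ be the image of $G(x,x)$. The group $A$ is reductive, possibly disconnected, and $A/B$ is a finite cyclic group generated by $\Phi_x^s$. By (D), the semisimple elements $\Phi_x^s$ and $\Phi_x'^s$ have the same trace in every representation of $A$. Semisimple conjugacy classes are closed, and closed classes are separated by characters, so these elements are conjugate in $A$. As $A=B\cdot\langle\Phi_x^s\rangle$, they are conjugate under $B$. We may therefore assume that both are equal to some $s\in A$.

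Let $\mathfrak a_\mu$ be the $\mu$-eigenspace of $s$ on $\Lie A$. Both $N_x$ and $N'_x$ lie in $\mathfrak a_{1/q}$. The adjoint representation defines objects of $\cal S$ and $\cal S'$, which are pure of weight $0$. By (B), both $\ad N_x$ and $\ad N_x'$ therefore map $\mathfrak a_1$ onto $\mathfrak a_{1/q}$. This says that the orbits of $N_x$ and $N_x'$ under the connected centraliser of $s$ are open in the vector space $\mathfrak a_{1/q}$. So the two orbits coincide. This centraliser is contained in $B$.

Thus, for each $A$, the elements of $B$ conjugating one pair to the other form a non-empty coset of an algebraic subgroup. An inverse system of such cosets has non-empty limit, and any element of the limit does what we want.
\end{proof}

The groupoid $G$ consists of the tensor isomorphisms on $\cal S$ which are the identity on constant objects. Hence Proposition \ref{reductive} identifies $G$ with $G'$, compatibly with $\varphi_s$ and with the $N_{x,0}$. The element $H_x$ is the weight grading of $\Phi_x^s$ on $\cal S$, and $N_x^+$ is determined by $N_{x,0}$ and $H_x$. So these are also preserved, and $\fe_x$ is identified with $\fe_x'$.

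Put $R=G\rtimes_{\varphi_s}\Z$. Every object of $\overline{\cal C}$ gives a representation of $R$, by letting $1\in\Z$ act through the $\Phi_x^s$. This representation is semisimple, since the Zariski closure of its image is an extension of a diagonalisable group by a reductive one. If $V\in\cal S$ is irreducible then it remains so under $R$, because the unipotent part of $\Phi_x$ acts on $V$ through an element of $G$.

Every irreducible representation $E$ of $R$ has the form $V\otimes\chi$, with $V\in\cal S$ irreducible and $\chi$ a character of $\Z$. Indeed, we can choose $V$ with $\Hom_G(V,E)\neq0$, and take an eigenvector for $\Z$ in this space.

\begin{proposition}\label{cusp}
There is an $R$-equivariant isomorphism $\fu_1\cong\fu_1'$ carrying $\omega$ to $\omega'$.
\end{proposition}

\begin{proof}
By Theorem \ref{presentation}(1), the multiplicity of $V\otimes\chi$ in $\fu_1$ equals the multiplicity of $\chi(1)^{-1}$ as an eigenvalue of Frobenius on $H^1_!(V)$. By (C) this is determined by the $L$-function of $V$, which equals that of $c(V)$. So $\fu_1\cong\fu_1'$ as representations of $R$.

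Group the irreducible representations of $G$ into orbits under Frobenius and duality. These orbits are finite. We obtain a decomposition of $\fu_1^\vee$ into finite dimensional representations $P$ of $R$, which is orthogonal for both forms. By Theorem \ref{presentation}, on each $P$ the forms $\omega$ and $\omega'$ are non-degenerate, and $R$ rescales them by the same character. Thus $\omega'(u,v)=\omega(au,v)$ for an $R$-equivariant automorphism $a$ of $P$ which is self-adjoint for $\omega$. Choose a square root $a^{1/2}$ which is a polynomial in $a$. It is again equivariant and self-adjoint, and $\omega'(u,v)=\omega(a^{1/2}u,a^{1/2}v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groupoid}]
By Propositions \ref{reductive} and \ref{cusp}, the presentations in Theorem \ref{presentation}(2) for $\lambda$ and $\lambda'$ are isomorphic. We obtain a $G$-equivariant isomorphism $\fu\cong\fu'$ which sends $n_x$ to $n_x'$. By \eqref{levi}, it gives an isomorphism $\theta$ satisfying (2).

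The maps $\theta\varphi_s$ and $\varphi_s'\theta$ agree on $G$ and on $\fu_1$ by construction, and both send $n_x$ to $q^{-1}n_x'$. This proves (1). It suffices to check (3) on irreducible representations. These are trivial on $\exp\fu$, so they have the form $V\otimes\chi$, and (3) follows from (D).
\end{proof}

If we forget the boundary, we can allow arbitrary ramification. For any smooth curve $C/k$ and $b\in C(k)$, let $\pi_1^\lambda(C,b)$ be the Tannaka group of the category of all arithmetic local systems on $C$.

\begin{theorem}\label{finite}
The group $\pi_1^\lambda(C,b)$, with its semisimplified Frobenius action, is independent of $\lambda$ up to isomorphism.
\end{theorem}

\begin{proof}
If $C$ is proper, apply Theorem \ref{groupoid} with $S=\{b\}$, and divide by the closed normal subgroup generated by $\exp(N_b)$.

Suppose that $C$ is affine. The weights of $\Phi_b$ split the weight filtration on the fibre at $b$. This gives a decomposition \eqref{levi} with no condition on the ramification, and \eqref{free} holds as before. By (D), the first two paragraphs of the proof of Proposition \ref{reductive} apply at $b$, and identify $(G,\varphi_s)$ with $(G',\varphi_s')$. Since $R$ acts semisimply, the map $\fu\to\fu^\ab$ has an $R$-equivariant section. This gives $\fu\cong\mathbb L(\fu^\ab)$ as Lie algebras with $R$-action.

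As in Proposition \ref{cusp}, the representation $\fu^\ab$ is determined by the eigenvalues of Frobenius on the spaces $H^1(V)$. These are dual to the spaces $H^1_c(V^\vee)(1)$, so by (C) and (D) their eigenvalues are independent of $\lambda$.
\end{proof}

\section{Curves over local fields}\label{lf}

We return to a pointed curve $(X,b)$ over $F$ with split semistable reduction, and to the notation of \S\ref{form}.

\begin{proof}[Proof of Theorem \ref{main}]
The special fibre is connected and contains the reduction of $b$, so every $S_v$ is non-empty. For each $v$ choose $\theta_v:\pi^\lambda(U_v)\to\pi^{\lambda'}(U_v)$ as in Theorem \ref{groupoid}. Since the $\theta_v$ preserve the $N_x$, they preserve the relations in Definition \ref{glue}. Together with the assignment $\gamma_x\mapsto\gamma_x$, they therefore define an isomorphism
\[ \theta:\pi_1^\lambda(X,b)\overset{\sim}{\longrightarrow}\pi_1^{\lambda'}(X,b). \]
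It commutes with $\varphi_s$, because each $\theta_v$ does and $\varphi_s$ fixes the $\gamma_x$. It commutes with $\tau_z$, because $\tau_z$ is defined in terms of the $\gamma_x$, the $N_x$ and the integers $m_x$.
\end{proof}

\begin{corollary}\label{unip}
The maximal pro-unipotent quotient of $\pi_1^\lambda(X,b)$, with its Weil--Deligne action, is independent of $\lambda$ up to isomorphism.
\end{corollary}

\begin{proof}
It suffices to show that $\varphi=\varphi_s$ on the unipotent quotient of each $\pi^\lambda(U_v)$. In this quotient $G(x,y)$ maps to a single path, which is fixed by both automorphisms. By Theorem \ref{presentation}, the quotient is generated by these paths, the $N_x$, and the coinvariants $(\fu_1)_G=H^1(Y_v)^\vee$. Frobenius is semisimple on $H^1(Y_v)$ by Weil's theory of abelian varieties.
\end{proof}

This is the statement over $\C$ of \cite[Conjecture 3.9]{CL18} for $X$, with the $p$-adic group defined as in \S\ref{form}.

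We next translate Theorem \ref{main} into a statement about local systems. A \emph{Weil--Deligne local system} on $X$ is an object $E\in\cal L(X)$ with an equivariant structure for the Weil--Deligne action. Concretely, this consists of an automorphism $\Phi_x$ and a nilpotent endomorphism $M_x$ of each fibre $E_x$, with $\Phi_xM_x\Phi_x^{-1}=q^{-1}M_x$, such that
\begin{align*}
\Phi_y\,g&=\varphi(g)\,\Phi_x,& M_y\,g&=g\,M_x&&\text{for }g\in\pi^\lambda(U_v)(x,y),\\
\Phi_{x'}\gamma_x&=\gamma_x\Phi_x,& M_{x'}\gamma_x&=\gamma_x(M_x+m_xN_x)&&\text{at each node.}
\end{align*}
A \emph{weak} Weil--Deligne local system is defined in the same way, with $\varphi_s$ in place of $\varphi$ and with the $\Phi_x$ semisimple. Replacing each $\Phi_x$ by its semisimple part turns a Weil--Deligne local system into a weak one. In either case the $M_x$ for $x\in S_v$ define an endomorphism $M_v$ of $E_v$.

Such an object has a fibre at each closed point $a$ of $X$, which is a Weil--Deligne representation of $F(a)$. It is obtained by restricting to $F(a)$ one of the following.
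\begin{itemize}
\item If $a$ reduces to $y\in U_v$, we take the fibre of $E_v$, with the Frobenius at $y$ and the operator $M_v$. In the weak case the Frobenius at $y$ is the class $\Phi_y^s$.
\item If $a$ reduces to $x\in S_v$, we take $(E_x,\Phi_x,M_x+rN_x)$, where $|t_x(a)|=|\varpi|^r$. For $x=b$ the term $rN_x$ is omitted.
\end{itemize}
When $E$ comes from a lisse sheaf on $X$, these are the usual Weil--Deligne representations attached to its stalks.

\begin{corollary}\label{comp}
For any $\lambda$ and $\lambda'$ there is an exact tensor equivalence between the categories of weak Weil--Deligne local systems on $X$. It preserves ranks, geometric monodromy groups, and the isomorphism class of the Weil--Deligne representation at every closed point of $X$. If the hypothesis of Corollary \ref{ss} holds for $\lambda'$ on each $U_v$, then every weak object for $\lambda'$ is a Weil--Deligne local system.
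\end{corollary}

\begin{proof}
We transport objects along the isomorphisms $\theta_v$, keeping the same spaces $E_x$ and the same operators $\gamma_x$, $\Phi_x$ and $M_x$. This is an exact tensor equivalence, and it does not change the image of the geometric fundamental group. The fibres at points reducing to $S_v$ are unchanged, by Theorem \ref{groupoid}(2).

Suppose that $a$ reduces to $y\in U_v$. A pair consisting of a semisimple Frobenius and a monodromy operator $M$ is determined by the characteristic polynomials of Frobenius on the images of the powers $M^j$, $j\geq0$. The images of the $M_v^j$ are representations of $\pi^\lambda(U_v)\rtimes_{\varphi_s}\Z$, so these polynomials are preserved by Theorem \ref{groupoid}(3). The last assertion follows from Corollary \ref{ss}.
\end{proof}

\begin{remark}\label{limits}
We end with the limitations of the method.
\begin{enumerate}
\item The isomorphism $\theta$ depends on the choices made in Propositions \ref{reductive} and \ref{cusp}. Given a smooth proper morphism $f$ to $X$, we do not know whether they can be made so that $\theta$ matches the local systems $R^if_*$ for different $\ell$. For this reason Theorem \ref{main} does not yield $\ell$-independence for the cohomology of the total space.
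\item Unipotence of the local monodromy is used in Proposition \ref{reductive}. With a non-trivial finite inertia action, one would have to deduce the conjugacy of two homomorphisms into $A$ from the conjugacy of their values. This fails for general reductive groups.
\item In higher dimensions $\fu$ has further relations, dual to cup products $H^1\otimes H^1\to H^2$. Even the ranks of these maps lead to open questions about algebraic correspondences, of the kind studied in \cite{vDB18}. For trivial coefficients on smooth projective varieties over $k$, independence of $\ell$ is stated in \cite[Theorem 4.1]{CL18}. We have not been able to follow the proof given there, since the cycle $\varpi_{1\cup1}$ used as a projector has codimension $4$ rather than $2$ on the square of a surface. We make no use of that result.
\end{enumerate}
\end{remark}

\begin{thebibliography}{AMO95}

\bibitem[Abe18]{Abe18} T. Abe, \emph{Langlands correspondence for isocrystals and the existence of crystalline companions for curves}, J. Amer. Math. Soc. \textbf{31} (2018).

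\bibitem[AC18]{AC18} T. Abe and D. Caro, \emph{Theory of weights in $p$-adic cohomology}, Amer. J. Math. \textbf{140} (2018).

\bibitem[AMO95]{AMO95} M. Asada, M. Matsumoto and T. Oda, \emph{Local monodromy on the fundamental groups of algebraic curves along a degenerate stable curve}, J. Pure Appl. Algebra \textbf{103} (1995).

\bibitem[BD19]{BD19} L. A. Betts and N. Dogra, \emph{The local theory of unipotent Kummer maps and refined Selmer schemes}, arXiv:1909.05734.

\bibitem[BL19]{BL19} L. A. Betts and D. Litt, \emph{Semisimplicity and weight-monodromy for fundamental groups}, arXiv:1912.02167.

\bibitem[CL18]{CL18} B. Chiarellotto and C. Lazda, \emph{Around $\ell$-independence}, Compos. Math. \textbf{154} (2018); arXiv:1608.03796.

\bibitem[CLS99]{CLS99} B. Chiarellotto and B. Le Stum, \emph{$F$-isocristaux unipotents}, Compos. Math. \textbf{116} (1999).

\bibitem[Chi04]{Chi04} C. Chin, \emph{Independence of $\ell$ of monodromy groups}, J. Amer. Math. Soc. \textbf{17} (2004).

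\bibitem[CI10]{CI10} R. Coleman and A. Iovita, \emph{Hidden structures on semistable curves}, Ast\'erisque \textbf{331} (2010).

\bibitem[Cre98]{Cre98} R. Crew, \emph{Finiteness theorems for the cohomology of an overconvergent isocrystal on a curve}, Ann. Sci. \'Ecole Norm. Sup. \textbf{31} (1998).

\bibitem[DAd20]{DAd20} M. D'Addezio, \emph{The monodromy groups of lisse sheaves and overconvergent $F$-isocrystals}, Selecta Math. \textbf{26} (2020).

\bibitem[Del73]{Del73} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, in Modular functions of one variable II, Lecture Notes in Math. \textbf{349} (1973).

\bibitem[Del80]{Del80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem[Dri18]{Dri18} V. Drinfeld, \emph{On the pro-semisimple completion of the fundamental group of a smooth variety over a finite field}, Adv. Math. \textbf{327} (2018).

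\bibitem[Hai16]{Hai16} R. Hain, \emph{The Hodge--de Rham theory of modular groups}, in Recent advances in Hodge theory, London Math. Soc. Lecture Note Ser. \textbf{427} (2016).

\bibitem[Ked06]{Ked06} K. S. Kedlaya, \emph{Fourier transforms and $p$-adic `Weil II'}, Compos. Math. \textbf{142} (2006).

\bibitem[Ked22]{Ked22} K. S. Kedlaya, \emph{\'Etale and crystalline companions, I}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022).

\bibitem[Laf02]{Laf02} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. \textbf{147} (2002).

\bibitem[Pri09]{Pri09} J. P. Pridham, \emph{Weight decompositions on \'etale fundamental groups}, Amer. J. Math. \textbf{131} (2009).

\bibitem[Sa\"i97]{Sai97} M. Sa\"idi, \emph{Rev\^etements mod\'er\'es et groupe fondamental de graphe de groupes}, Compos. Math. \textbf{107} (1997).

\bibitem[Sch01]{Sch01} C. Schwarz, \emph{Relative monodromy weight filtrations}, Math. Z. \textbf{236} (2001).

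\bibitem[Sti05]{Sti05} J. Stix, \emph{A logarithmic view towards semistable reduction}, J. Algebraic Geom. \textbf{14} (2005).

\bibitem[vDB18]{vDB18} R. van Dobben de Bruyn, \emph{The equivalence of several conjectures on independence of $\ell$}, arXiv:1808.00119.

\end{thebibliography}

\end{document}
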